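\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\SSS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Universal and higher Capelli-type identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
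\subjclass[2020]{Primary 17B35; Secondary 15A15, 20G05, 05E10}

\begin{abstract}
For a generic rectangular matrix there is a Capelli identity for every Young diagram, by work of Williamson and Okounkov. For symmetric and antisymmetric matrices the known identities concern determinants, permanents and Pfaffians.

We prove a single matrix identity that contains the general Capelli identity of Jing, Liu and Zhang and extends their Turnbull identities to all Young diagrams. It yields the Howe--Umeda--Kostant--Sahi identity for all minors, with a spectral parameter, and for Manin matrices. For generic symmetric and antisymmetric matrices we then prove a higher Capelli identity for every partition. We also determine exactly the diagrams for which an identity exists without taking the trace.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables and let $D=(\partial/\partial x_{ij})$. The entries of $XD^t$ satisfy the relations of $\mathfrak{gl}(n)$. Capelli \cite{C} proved that
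\[
\det\big(XD^t+\diag(n-1,\dots,1,0)\big)=\det X\det D,
\]
where $\det A=\sum_\sigma\sgn(\sigma)A_{\sigma(1)1}\cdots A_{\sigma(n)n}$ is the column determinant. An invariant differential operator is thus written as the image of an explicit central element of $U(\mathfrak{gl}(n))$.

Turnbull \cite{Tu} found analogues for determinants of symmetric matrices and permanents of antisymmetric matrices. The determinant of an antisymmetric matrix was treated by Howe and Umeda \cite{HU} and by Kostant and Sahi \cite{KS}, and sums of products of Pfaffians in \cite{It,KW,Ha}. Versions of the Capelli identity for Manin matrices appear in \cite{CSS,CFR}.

Williamson \cite{Wi} and Okounkov \cite{Ok1,Ok2} extended Capelli's identity to all Young diagrams. Jing, Liu and Zhang \cite{JLZ} allowed an arbitrary matrix $H$ in the commutation relations. They did the same for Turnbull's two identities, and proved the conjectures of Caracciolo, Sokal and Sportiello \cite{CSS} on the full antisymmetric determinant. Quantum versions for all diagrams were found in \cite{JLM}, and Zaitsev \cite{Za} gave a universal form without idempotents. None of these results covers general diagrams for symmetric or antisymmetric matrices. Chervov \cite{Ch} asked for such an extension, and noted that a Cauchy--Binet formula is missing in the antisymmetric case. The eigenvalues of the higher Capelli operators in these two cases are shifted Jack polynomials \cite{KnS,OO}, but we know of no earlier identity of Okounkov's type for a general partition.

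In this paper we prove a universal identity whose right side is a sum over partial matchings. Under a nondegeneracy condition its commutator hypotheses are necessary as well as sufficient. The Capelli, Turnbull and Howe--Umeda--Kostant--Sahi identities of \cite{JLZ} all follow from it. In the last case we obtain all minors and a spectral parameter, and $X$ need only be a Manin matrix.

We then take $X$ to be generic symmetric or antisymmetric. For every partition $\nu$ we express the higher Capelli operator $C_\nu$ through products $(L_1-c_1)\cdots(L_r-c_r)$, where $L$ is the matrix of generators of $\mathfrak{gl}(n)$ and the $c_a$ are Jack contents of standard tableaux. Okounkov's identity also holds before the trace is taken. We show that this fails for symmetric and antisymmetric matrices except for an explicit list of diagrams.

Our induction is that of Molev \cite{Mo}, as adapted in \cite{JLZ}. Sums over matchings occur for the antisymmetrizer in \cite[Lemmas 4.6 and 4.8]{JLZ}. The idea of imposing conditions only on a contracted commutator comes from \cite{CFR}, and the exterior calculus follows \cite{CFR,Um}. The recursion behind the higher identities is an operator version of the recursion for eigenfunctions of the Nazarov--Sklyanin Lax operator \cite{NS} studied by Mickler and Moll \cite{MM}. We prove it directly.

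Section \ref{s:univ} contains the universal identity. Section \ref{s:turn} treats Turnbull identities and Section \ref{s:huks} treats antisymmetric minors. The higher identities and the classification are in Section \ref{s:high}.

\section{Universal Capelli identity}\label{s:univ}

In this section we prove the identity on which Sections \ref{s:turn} and \ref{s:huks} are based.

Let $\A$ be a unital associative algebra over $\C$, and put $[n]=\{1,\dots,n\}$. For a matrix $X$ over $\A$ we write $X_a$ for $X$ acting in the $a$-th factor of an $r$-fold tensor product. Let $P^{(a,b)}$ exchange two factors, and let
\[
z'_a=\sum_{b=a+1}^rP^{(a,b)}
\]
be the reverse Jucys--Murphy elements. They commute with one another.

Fix $X\in\Mat_{n\times m}(\A)$, $Y,G\in\Mat_{m\times s}(\A)$, $H\in\Mat_{n\times s}(\A)$ and $K\in\Mat_n(\A)$, and put $L=XY$. A \emph{matching} $\pi$ of $[r]$ is a set of disjoint pairs $(a,b)$ with $a<b$. We write $d\notin\pi$ if $d$ lies in no pair. Put $Z^a=G$ if $a$ is the smaller element of a pair, and $Z^a=Y$ otherwise. Define a matrix $N_\pi$, with rows $I=(i_1,\dots,i_r)\in[n]^r$ and columns $J=(l_1,\dots,l_r)\in[s]^r$, by
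\begin{equation}\label{e:N}
(N_\pi)_{IJ}=\sum_k\ \prod_{(a,b)\in\pi}K_{i_ai_b}\prod_{d\notin\pi}X_{i_dk_d}\ Z^1_{k_1l_1}\cdots Z^r_{k_rl_r}.
\end{equation}
The sum is over all $k\in[m]^r$ with $k_a=k_b$ for $(a,b)\in\pi$. In particular $N_\emptyset=X_1\cdots X_rY_1\cdots Y_r$.

\begin{theorem}\label{t:univ}
Suppose that the entries of $X$ and $K$ commute with one another and with the entries of $H$ and $G$. If
\begin{align}
[L_{pl},X_{ij}]&=H_{il}X_{pj}+K_{pi}G_{jl},\label{e:h1}\\
[L_{pl},K_{ij}]&=H_{il}K_{pj}+H_{jl}K_{ip}\label{e:h2}
\end{align}
for all indices, then for every $r$
\begin{equation}\label{e:univ}
(L_1-z'_1H_1)(L_2-z'_2H_2)\cdots(L_r-z'_rH_r)=\sum_\pi N_\pi .
\end{equation}
Conversely, assume that $BY=0$ implies $B=0$ for row vectors $B$ over $\A$. Assume also that $K=0$ or that right multiplication by some entry of $G^tY$ is injective on $\A$. Then \eqref{e:univ} for $r=2,3$ implies \eqref{e:h1} and \eqref{e:h2}.
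\end{theorem}

\begin{proof}
The case $r=1$ is trivial. By induction it suffices to show, for every matching $\pi$ of $\{2,\dots,r\}$, that
\begin{equation}\label{e:step}
(L_1-z'_1H_1)N'_\pi=N_\pi+\sum_{b\geq2,\ b\notin\pi}N_{\pi\cup\{(1,b)\}},
\end{equation}
where $N'_\pi$ is formed on the factors $2,\dots,r$.

A term of $N'_\pi$ has the form $fw$, where $f$ is the product of the entries of $K$ and $X$ and $w$ is the product of the entries of the $Z^a$. We have
\[
L_{i_1l_1}fw=\sum_{k_1}X_{i_1k_1}f\,Y_{k_1l_1}w+[L_{i_1l_1},f]\,w .
\]
The first sum gives $N_\pi$. Expand the commutator by the Leibniz rule, using \eqref{e:h1} and \eqref{e:h2}. The terms containing $H$ add up to $\sum_{b\geq2}H_{i_bl_1}f^{(b)}w$, where $f^{(b)}$ is $f$ with the row index $i_b$ replaced by $i_1$. These give $z'_1H_1N'_\pi$. Each remaining term replaces a factor $X_{i_bk_b}$ of $f$ by $K_{i_1i_b}G_{k_bl_1}$, and so gives $N_{\pi\cup\{(1,b)\}}$. This proves \eqref{e:step}.

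For the converse, the same computation shows that for $r=2$ the two sides of \eqref{e:univ} differ by the matrix with entries
\[
\sum_j\big([L_{i_1l_1},X_{i_2j}]-H_{i_2l_1}X_{i_1j}-K_{i_1i_2}G_{jl_1}\big)Y_{jl_2}.
\]
Hence \eqref{e:h1} holds. For $r=3$ the two sides then differ by
\[
\big([L_{i_1l_1},K_{i_2i_3}]-H_{i_2l_1}K_{i_1i_3}-H_{i_3l_1}K_{i_2i_1}\big)(G^tY)_{l_2l_3},
\]
which gives \eqref{e:h2}.
\end{proof}

Let $T$ be a standard tableau with $r$ boxes. Let $\gamma_a$ be the usual content of the box containing $r+1-a$. Denote by $\E_T$ the image in $\End((\C^n)^{\ot r})$ of the primitive idempotent of $\C\mathfrak S_r$ with $\E_Tz'_a=\gamma_a\E_T$. For one column it is the antisymmetrizer $A_r$, with $\gamma_a=a-r$. For one row it is the symmetrizer $S_r$, with $\gamma_a=r-a$.

\begin{corollary}\label{c:idem}
If the commutativity assumption of Theorem \ref{t:univ} and the relations \eqref{e:h1}, \eqref{e:h2} hold, then
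\[
\E_T(L_1-\gamma_1H_1)\cdots(L_r-\gamma_rH_r)=\E_T\sum_\pi N_\pi .
\]
\end{corollary}

\begin{proof}
The element $z'_a$ commutes with $L_b$ and $H_b$ for $b<a$. So we may move $z'_1,z'_2,\dots$ in turn next to $\E_T$.
\end{proof}

\begin{remark}
The same argument applies to $\E^{(r)}=\sum_\sigma\sigma\ot P^\sigma$, with $\gamma_a$ replaced by $\sum_{b>a}(a,b)\ot1$. If $[Y_{kl},X_{ij}]=\delta_{jk}H_{il}$, we may take $K=G=0$, and only $N_\emptyset$ remains. This is the identity of \cite[Theorem 2.1]{JLZ} with $\E^{(r)}$ on the left.

That theorem also places $\E^{(r)}$ on the right. Doing so requires the entries of $Y$ to commute, as the case $X=1$, $H=0$ shows. If they commute with one another and with the entries of $H$, the right-handed form follows from Theorem \ref{t:univ} applied to $Y^t,X^t,H^t$ over the opposite algebra. For $H=1$ it is the universal identity of \cite{Za} for $U(\mathfrak{gl}(n))$.
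\end{remark}

\section{Turnbull identities for arbitrary diagrams}\label{s:turn}

In this section $\ve=\pm1$, and $X\in\Mat_n(\A)$ has commuting entries and satisfies $X^t=\ve X$. The matrices $Y,H\in\Mat_{n\times s}(\A)$ satisfy
\begin{equation}\label{e:rel}
[Y_{kl},X_{ij}]=\delta_{jk}H_{il}+\ve\,\delta_{ik}H_{jl}.
\end{equation}
Put $Q=\sum_{i,j}e_{ij}\ot e_{ij}$.

\begin{lemma}\label{l:comm}
If $\ve=1$ and $n\geq2$, or if $\ve=-1$ and $n\geq3$, then the entries of $H$ commute with those of $X$.
\end{lemma}

\begin{proof}
Fix $t$ and put $c_{ij,k}=[X_{ij},H_{kt}]$. By the Jacobi identity, $[X_{ij},[Y_{pt},X_{kl}]]$ is unchanged when $(i,j)$ and $(k,l)$ are exchanged. Thus
\begin{equation}\label{e:jac}
\delta_{lp}c_{ij,k}+\ve\delta_{kp}c_{ij,l}=\delta_{jp}c_{kl,i}+\ve\delta_{ip}c_{kl,j}.
\end{equation}
For $l=p\notin\{i,j\}$ this reads $(1+\ve\delta_{kp})c_{ij,k}=0$.

If $\ve=1$, only the case $n=2$, $i\neq j$ remains. Taking $k=l=p$ in \eqref{e:jac} expresses $2c_{ij,p}$ through $c_{pp,i}$ and $c_{pp,j}$, which vanish. If $\ve=-1$, only the case $n=3$ with $i,j,k$ distinct remains. Replacing $(k,l,p)$ by $(j,k,j)$ in \eqref{e:jac} gives $c_{ij,k}=-c_{jk,i}$. Three applications give $c_{ij,k}=0$.
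\end{proof}

\begin{theorem}\label{t:turn}
Assume \eqref{e:rel}. In the cases not covered by Lemma \ref{l:comm}, assume also that the entries of $H$ commute with those of $X$. Then
\begin{equation}\label{e:turn}
\begin{split}
&(L_1-z'_1H_1)\cdots(L_r-z'_rH_r)\\
&\qquad=\sum_\pi\ve^{|\pi|}\prod_{(a,b)\in\pi}X_aQ^{(a,b)}\prod_{d\notin\pi}X_d\ Z^1_1\cdots Z^r_r,
\end{split}
\end{equation}
where $Z^a=H$ if $a$ is the smaller element of a pair and $Z^a=Y$ otherwise. Let $T$ have shape $\lambda$. After left multiplication by $\E_T$, only matchings with $|\pi|\leq r-\ell(\lambda)$ contribute if $\ve=1$, and only those with $|\pi|\leq r-\lambda_1$ if $\ve=-1$.
\end{theorem}

\begin{proof}
By \eqref{e:rel},
\[
[L_{pl},X_{ij}]=H_{il}X_{pj}+\ve X_{pi}H_{jl}=H_{il}X_{pj}+H_{jl}X_{ip}.
\]
So \eqref{e:h1} and \eqref{e:h2} hold with $K=\ve X$ and $G=H$, and \eqref{e:turn} follows from Theorem \ref{t:univ}.

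We have $P^{(a,b)}N_\pi=\ve N_\pi$ for all $(a,b)\in\pi$. Put $k=|\pi|$. By Young's rule, $\E_TN_\pi=0$ unless $\lambda$ (for $\ve=1$) or its conjugate (for $\ve=-1$) dominates $(2^k,1^{r-2k})$. A partition dominating this one has at most $r-k$ rows.
\end{proof}

\begin{remark}
For a column with $\ve=1$, or a row with $\ve=-1$, only $\pi=\emptyset$ contributes. These are Theorems 3.2 and 3.4 of \cite{JLZ}, where $H$ has the opposite sign in the second case. Lemma \ref{l:comm} removes the extra assumption made there for $n=2,3$, except when $\ve=-1$ and $n=2$.
\end{remark}

\section{Howe--Umeda--Kostant--Sahi identities for all minors}\label{s:huks}

In this section $X\in\Mat_n(\A)$ is a \emph{Manin matrix}, that is, $[X_{ij},X_{kl}]=[X_{kj},X_{il}]$ for all indices. It need not be antisymmetric. The matrices $Y,H\in\Mat_{n\times s}(\A)$ satisfy
\begin{equation}\label{e:relA}
[Y_{kl},X_{ij}]=\delta_{jk}H_{il}-\delta_{ik}H_{jl}.
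\end{equation}
Put $(u)_k=u(u+1)\cdots(u+k-1)$. For any $2p\times2p$ matrix $B$ set
\[
\Pf(B)=\frac1{2^pp!}\sum_{\sigma\in\mathfrak S_{2p}}\sgn(\sigma)B_{\sigma(1)\sigma(2)}\cdots B_{\sigma(2p-1)\sigma(2p)}.
\]
We write $B_I=B_{II}$ for a principal submatrix. Let $W$ be the antisymmetric matrix with $W_{ll'}=(H^tY)_{ll'}$ for $l<l'$.

\begin{theorem}\label{t:minor}
Assume \eqref{e:relA}. Suppose that the entries of $H$ commute with those of $X$, and that the entries of $Y$ and $H$ all commute with one another. For $r$-element sets $I\subset[n]$, $J\subset[s]$ and $u\in\C$,
\begin{equation}\label{e:minor}
\begin{split}
&\det\big((XY)_{IJ}+H_{IJ}\diag(u+r-1,\dots,u)\big)\\
&=\sum\sgn(I_0,I_1,I_2)\sgn(J_0,J_1,J_2)\,(u)_k(-1)^pp!\,\det(H_{I_0J_0})\\
&\qquad\times\Pf\big((X-X^t)_{I_1}\big)\sum_S\det(X_{I_2S})\det(Y_{SJ_2})\,\Pf(W_{J_1}).
\end{split}
\end{equation}
The outer sum is over decompositions $I=I_0\sqcup I_1\sqcup I_2$ and $J=J_0\sqcup J_1\sqcup J_2$ with $|I_0|=|J_0|=k$ and $|I_1|=|J_1|=2p$. The signs are those of the corresponding shuffles, and $S$ runs over the subsets of $[n]$ with $|S|=|I_2|$.
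\end{theorem}

For the full determinant we define $\Phi_{j,d}\in\A$ by
\[
\sum_{d=0}^j\Phi_{j,d}\,x^d=\sum_{|S|=2j}\no{\Pf\big((XYX^t+x(X^t-X))_S\big)\Pf(Y_S)}.
\]
The colons mean that the entries of $X$ are moved, in their given order, to the left of the entries of $Y$.

\begin{theorem}\label{t:huks}
Assume \eqref{e:relA} with $s=n$.

{\rm(1)} Let $H=h\cdot1$, and let $Y$ be antisymmetric with commuting entries. If $n\leq2$, assume that $h$ commutes with the entries of $X$ and $Y$. Then
\begin{equation}\label{e:char}
\begin{split}
&\det\big(XY+h\diag(u+n-1,\dots,u)\big)\\
&\qquad=\sum_{0\leq d\leq j\leq n/2}h^{n-2j+d}(u)_{n-2j}(u+n-2j+1)_d\,\Phi_{j,d}.
\end{split}
\end{equation}
This equals $\det X\det Y$ for $n$ even and $u=-1$. It is zero for $n$ odd and $u=0$.

{\rm(2)} Let $n$ be odd, and let $X$ be antisymmetric with commuting entries. Then $\det(XY+H\diag(n-1,\dots,0))=0$, with no further condition on $Y$ or $H$.
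\end{theorem}

Theorems 4.1 and 4.2 of \cite{JLZ} are the special cases in which $X$ and $Y$ both have commuting entries, $H=h\cdot 1$, and $u=-1$ or $u=0$.

\subsection{Proof of Theorem \ref{t:minor}}
Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_s$. In $\Lambda\ot\A$ put
\[
\alpha_j=\sum_i\xi_iX_{ij},\quad\theta_l=\sum_i\xi_iH_{il},\quad\psi_l=\sum_k\alpha_kY_{kl},\quad\omega=\sum_k\alpha_k\xi_k .
\]
The Manin condition says that the $\alpha_j$ anticommute. Relation \eqref{e:relA} gives
\[
[Y_{kl},\alpha_j]=\delta_{jk}\theta_l-\xi_kH_{jl},\qquad[Y_{kl},\omega]=2\theta_l\xi_k .
\]
Define $\widehat X_{aj}=\eta_a\alpha_j$, $\widehat H_{al}=\eta_a\theta_l$ and $\widehat K_{ab}=\eta_a\eta_b\omega$. Then $\widehat L=\widehat XY$ has entries $\eta_a\psi_l$, and
\begin{align*}
[\widehat L_{al},\widehat X_{bj}]&=\widehat H_{bl}\widehat X_{aj}+\widehat K_{ab}H_{jl},\\
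[\widehat L_{al},\widehat K_{bc}]&=-2\eta_a\eta_b\eta_c\theta_l\omega=\widehat H_{bl}\widehat K_{ac}+\widehat H_{cl}\widehat K_{ba}.
\end{align*}
So Theorem \ref{t:univ} applies to $\widehat X,Y,\widehat H,\widehat K$ and $G=H$.

For $J=\{l_1<\dots<l_r\}$ put
\[
D_J(u)=\prod_{a=1}^r\eta_{l_a}\big(\psi_{l_a}+(u+r-a)\theta_{l_a}\big),
\]
with the factors in increasing order of $a$. The coefficient of $\eta_{l_1}\xi_{i_1}\cdots\eta_{l_r}\xi_{i_r}$ in $D_J(u)$ is the left side of \eqref{e:minor}. Apply Corollary \ref{c:idem} with $A_r$. Both sides are already antisymmetric in the row indices, so $A_r$ may be omitted. The $(J,J)$ entry gives
\begin{equation}\label{e:DJ}
D_J(0)=\sum_\pi\sum_k\prod_{(a,b)\in\pi}(\eta_{l_a}\eta_{l_b}\omega)\prod_{d\notin\pi}(\eta_{l_d}\alpha_{k_d})\ Z^1_{k_1l_1}\cdots Z^r_{k_rl_r},
\end{equation}
with $k$ and $Z^a$ as in \eqref{e:N}. So far we have only used that $H$ commutes with $X$.

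Under the remaining assumptions, the $\eta_l\theta_l$ commute with one another and with the $\eta_{l'}\psi_{l'}$. We claim that
\begin{equation}\label{e:shift}
D_J(u)=\sum_{S\subset J}(u)_{|S|}\prod_{l\in S}(\eta_l\theta_l)\,D_{J\setminus S}(0).
\end{equation}
This follows by induction on $r$. Expand the last $r-1$ factors, and in the term indexed by $S$ write the first shift as $u+r-1=(r-1-|S|)+(u+|S|)$.

Let $\mathcal Y$ be the commutative algebra generated by the entries of $Y$ and $H$. We compute in $\Lambda\ot\A\ot\mathcal Y$, with the entries of $X$ in $\A$ and those of $Y$ and $H$ in $\mathcal Y$. Colons denote multiplication of the last two tensor factors. The subalgebra generated by $\mathcal Y$ and all $\xi_i,\eta_l,\alpha_j$ is supercommutative. In it put
\[
\psi=\sum_{k,l}\eta_l\alpha_kY_{kl},\qquad\tau=\sum_l\eta_l\theta_l,\qquad\omega^*=\sum_{l<l'}\eta_l\eta_{l'}W_{ll'} .
\]
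Since $\eta_l^2=0$, summing \eqref{e:DJ} and \eqref{e:shift} over $J$ gives
\begin{equation}\label{e:gen}
\sum_{J\subset[s]}D_J(u)=\no{(1-\tau)^{-u}\exp(\psi+\omega\omega^*)}.
\end{equation}
Write $\xi_I$ and $\eta_J$ for products in increasing order. Then $\omega^p/p!=\sum\xi_{I_1}\Pf((X-X^t)_{I_1})$ and $(\omega^*)^p/p!=\sum\eta_{J_1}\Pf(W_{J_1})$. The product $\eta_{J_1}\xi_{I_1}$ is $(-1)^p$ times the interlaced product. The coefficients of $\tau^k/k!$ are the minors of $H$, and those of $\psi^q/q!$ are the Cauchy--Binet sums. Comparing coefficients in \eqref{e:gen} proves \eqref{e:minor}. \qed

\subsection{Proof of Theorem \ref{t:huks}}
(1) We first check that $h$ commutes with $X$ and $Y$ when $n\geq3$. We have $h=[Y_{ja},X_{aj}]$ whenever $a\neq j$. If $a\notin\{i,j\}$, then $X_{ij}$ commutes with both $Y_{ja}$ and $X_{aj}$. If $\{a,j\}\neq\{k,l\}$, then so does $Y_{kl}$. Hence \eqref{e:gen} applies.

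Now $\tau=h\tau_0$ and $\omega^*=h\omega_0$, where $\tau_0=\sum_l\eta_l\xi_l$ and $\omega_0=\frac12\sum_{k,l}\eta_k\eta_lY_{kl}$. Let $F$ be the coefficient of $\eta_1\xi_1\cdots\eta_n\xi_n$ in
\[
\no{\exp(t\tau_0+\psi+a\omega+b\omega_0)},
\]
where $t,a,b$ are indeterminates. Only equal powers of $a$ and $b$ occur, so $F$ is a polynomial in $t$ and $v=ab$. By \eqref{e:gen}, the left side of \eqref{e:char} is the image of $F$ under the linear map
\begin{equation}\label{e:umbral}
t^kv^p\longmapsto h^{k+p}(u)_k\,p! .
\end{equation}

The substitution $\eta_l\mapsto\eta_l+\alpha_l/b$ does not change the component of top degree in $\eta$. Put $\kappa=\frac12\sum_{k,l}\alpha_k\alpha_lY_{kl}$. As $Y$ is antisymmetric, the substitution gives
\[
\tau_0\mapsto\tau_0+\omega/b,\qquad\psi\mapsto\psi-2\kappa/b,\qquad\omega_0\mapsto\omega_0-\psi/b+\kappa/b^2 .
\]
The exponent becomes $t\tau_0+b\omega_0+((v+t)\omega-\kappa)/b$. The component of $\exp(t\tau_0+b\omega_0)$ of top degree in $\eta$ is
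\[
\sum_j\sum_{|S|=2j}t^{n-2j}b^j\prod_{l\notin S}(\eta_l\xi_l)\,\eta_S\Pf(Y_S).
\]
Multiplying by $\exp\big(((v+t)\omega-\kappa)/b\big)$ and using $\eta_S\xi_S=(-1)^j\prod_{l\in S}\eta_l\xi_l$, we obtain
\[
F=\sum_{j,d}t^{n-2j}(v+t)^d\,\Phi_{j,d}.
\]
By Vandermonde's identity, \eqref{e:umbral} sends $t^k(v+t)^d$ to
\[
h^{k+d}(u)_k\sum_i\binom di(1)_i(u+k)_{d-i}=h^{k+d}(u)_k(u+k+1)_d .
\]
This proves \eqref{e:char}.

For $n$ even and $u=-1$ only $\Phi_{n/2,0}$ survives. It is the value of $F$ at $t=v=0$. This is the coefficient of $\eta_1\xi_1\cdots\eta_n\xi_n$ in $\no{\psi^n}/n!$, namely $\det X\det Y$. For $n$ odd and $u=0$ all terms vanish.

(2) The case $n=1$ is trivial. For $n\geq3$, Lemma \ref{l:comm} shows that \eqref{e:DJ} applies. For $J=[n]$ each term contains a factor $\omega^p\alpha_{k_1}\cdots\alpha_{k_{n-2p}}$, whose coefficient is a polynomial in the entries of $X$. This polynomial is zero. Indeed, for a complex antisymmetric matrix $X$, the forms $\omega$ and $\alpha_k$ lie in the exterior algebra of the span of the $\alpha_k$, and this span has dimension $\operatorname{rank}X<n$. \qed

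\section{Higher Capelli identities for symmetric and antisymmetric matrices}\label{s:high}

In this section we consider generic matrices. Let $n\geq2$ and $\ve=\pm1$. Let $\W$ be the Weyl algebra generated by the entries of $n\times n$ matrices $X=\ve X^t$ and $Y=\ve Y^t$, each with commuting entries, subject to \eqref{e:rel} with $H=1$. It acts on $\PP=\C[X]$, with the $Y_{kl}$ acting as derivations. The entries of $L=XY$ satisfy the relations of $\mathfrak{gl}(n)$. They generate a subalgebra $\U\subset\W$ and define an action of $GL_n$ on $\PP$ and on $\W$.

For a partition $\nu$ put $\tilde\nu=(2\nu_1,2\nu_2,\dots)$ if $\ve=1$, and $\tilde\nu=(\nu_1,\nu_1,\nu_2,\nu_2,\dots)$ if $\ve=-1$. The polynomials of degree $r$ decompose as $\PP_r=\bigoplus\PP_\nu$. Here $\nu$ runs over the partitions of $r$ with $\ell(\tilde\nu)\leq n$, and $\PP_\nu$ is irreducible with highest weight $\tilde\nu$; see \cite{HU}.

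Let $\W_r$ be spanned by the products $f(X)g(Y)$ with $f$ and $g$ homogeneous of degree $r$. Restriction to $\PP_r$ is a bijection $\W_r\to\End\PP_r$. The \emph{higher Capelli operator} $C_\nu\in\W_r$ corresponds to the projection onto $\PP_\nu$. These operators form a basis of the $GL_n$-invariants in $\W$. The normally ordered power $\no{(\tr XY)^r}$ acts on $\PP_r$ as $2^rr!$. Therefore Schur--Weyl duality gives
\[
\begin{split}
2^rr!\,C_\nu=\frac{\chi^{\tilde\nu}(1)}{(2r)!}\sum_{\sigma\in\mathfrak S_{2r}}\chi^{\tilde\nu}(\sigma)\sum_{i_1,\dots,i_{2r}}
&X_{i_{\sigma(1)}i_{\sigma(2)}}\cdots X_{i_{\sigma(2r-1)}i_{\sigma(2r)}}\\
&\times Y_{i_2i_1}\cdots Y_{i_{2r}i_{2r-1}} .
\end{split}
\]

Define the content of the box $(i,j)$ by
\[
c(i,j)=\begin{cases}2(j-1)-(i-1),&\ve=1,\\(j-1)-2(i-1),&\ve=-1.\end{cases}
\]
For a diagram $\nu$ and a box $t$ addable to it, put
\begin{equation}\label{e:g}
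g_\nu(x)=\frac{\prod_{t'\text{ addable}}(x-c(t'))}{\prod_{s\text{ removable}}(x-c(s)-\ve)},\qquad p_\nu(t)=\frac1{g_\nu'(c(t))}.
\end{equation}
Write $c(i,j)=\beta(j-1)-\beta'(i-1)$, so that $\ve=\beta-\beta'$. If the removable boxes are $(i_1,j_1),\dots,(i_k,j_k)$ from top to bottom, the poles of $g_\nu$ are the numbers $\beta j_a-\beta'i_a$. Its zeros are $\beta j_1,\ \beta j_2-\beta'i_1,\dots,-\beta'i_k$. So zeros and poles strictly interlace and have the same sum. In particular $g_\nu(x)=x+O(1/x)$. The numbers $p_\nu(t)$ are Kerov's transition probabilities \cite{Ke}.

For a standard tableau $T$, let $t_a$ be the box containing $a$, and let $\nu^a$ be the diagram formed by $t_1,\dots,t_a$. Put
\[
c_a=c(t_a),\qquad p_T=\prod_{a=1}^rp_{\nu^{a-1}}(t_a),\qquad R_a=1+\frac{2a\,P^{(a,a+1)}}{c_{a+1}-c_a-\ve}.
\]
The denominators are nonzero by interlacing.

\begin{theorem}\label{t:high}
For every partition $\nu$ of $r\geq1$ with $\ell(\tilde\nu)\leq n$,
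\begin{equation}\label{e:high}
\sum_Tp_T\tr\Big(R_1R_2\cdots R_{r-1}\,(L_1-c_1)\cdots(L_r-c_r)\Big)=2^rr!\,C_\nu .
\end{equation}
The sum is over the standard tableaux of shape $\nu$, and the trace is over all $r$ tensor factors.
\end{theorem}

For example, if $\ve=1$, then $24C_{(2)}=\tr\big((1+2P)L_1(L_2-2)\big)$ and $12C_{(1,1)}=\tr\big((1-P)L_1(L_2+1)\big)$.

The next theorem decides when the matchings in \eqref{e:turn} can be eliminated without taking a trace. Let $N$ be the generic rank of $X$, so $N=n$ if $\ve=1$ and $N=2\lfloor n/2\rfloor$ if $\ve=-1$. For diagrams with more than $N$ rows, $\E_TX_1\cdots X_r=0$.

\begin{theorem}\label{t:class}
Let $T$ be a standard tableau of shape $\lambda=(\lambda_1,\dots,\lambda_N)$ with $r$ boxes, where zero parts are allowed. The following are equivalent.
\begin{enumerate}
\item[(i)] All entries of $\E_TX_1\cdots X_rY_1\cdots Y_r$ lie in $\U$.
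\item[(ii)] All these entries commute with $\tr L^2$.
\item[(iii)] For $\ve=1$: $\lambda_1-\lambda_n\leq1$. For $\ve=-1$: $\lambda_2=\dots=\lambda_N$ or $\lambda_1=\dots=\lambda_{N-1}$.
\end{enumerate}
\end{theorem}

In particular, let $X$ be antisymmetric and $2\leq r\leq N-2$. Then the sums $\sum_S\det(X_{IS})\det(Y_{SJ})$ of size $r$ are not all polynomials in the entries of $XY$. So the Pfaffian terms in \eqref{e:minor} cannot be absorbed by any other choice of shifts. We prove both theorems after a lemma on covariants.

\subsection{Covariants}
Let $\SSS$ be the commutative algebra generated by the entries of $X=\ve X^t$ and $Y=\ve Y^t$. Normal ordering $f\mapsto\no f$ is an equivariant bijection $\SSS\to\W$. We filter $\W$ by order, that is, by degree in $Y$. Put $V=\C^n$.

\begin{lemma}\label{l:cov}
{\rm(1)} Every matrix over $\SSS$ that transforms like $XY$ is a polynomial in $XY$ whose coefficients are polynomials in the traces $\tr(XY)^j$.

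{\rm(2)} Let $U=\bigwedge^kV$ if $\ve=1$, and $U=S^kV$ if $\ve=-1$. The image of every equivariant linear map $U\ot U^*\to\W$ lies in $\U$.
\end{lemma}

\begin{proof}
By the first fundamental theorem for $GL_n$ \cite{We}, every equivariant map $V^{\ot k}\ot V^{*\ot k}\to\SSS$ is a linear combination of complete contractions. Each contraction is a product of traces $\tr(XY)^j$ and of chains joining the free indices in pairs. A chain joining an index of $V$ to an index of $V^*$ is an entry of some $(XY)^j$. For $k=1$ this proves (1).

A chain joining two indices of $V$ is an entry of some $(XY)^jX$, whose transpose is $\ve(XY)^jX$. A contraction with such a chain vanishes on $U\ot U^*$. If there is no such chain, then no chain joins two indices of $V^*$. Hence the image of an equivariant map $U\ot U^*\to\SSS$ consists of polynomials in the entries of $XY$.

Now let $\phi\colon U\ot U^*\to\W$ be equivariant, with image of order at most $d$. Its symbols of order $d$ are homogeneous polynomials of degree $d$ in the entries of $XY$. These are symbols of elements of $\U$ of order at most $d$. By complete reducibility there is an equivariant map $\phi'\colon U\ot U^*\to\U$ such that $\phi-\phi'$ has smaller order. Induction on $d$ proves (2).
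\end{proof}

\subsection{Proof of Theorem \ref{t:high}}
Put $M=L^t=\sum_{i,j}e_{ij}\ot L_{ji}$, acting on $V\ot\PP$. By Pieri's rule, the irreducible components of $V\ot\PP_\lambda$ are obtained by adding a box to $\tilde\lambda$. The operator $M$ acts on each by the usual content of the added box. These eigenvalues are the numbers $c(t)$ with $t$ addable to $\lambda$, except that the lowest box $t$ may be missing. The diagram obtained by adding a box to $\tilde\lambda$ determines $\lambda$. Hence $V\ot\PP_d$ is multiplicity free.

Let $\mathcal H_d$ be the space of invariant elements of $\End V\ot\W_d$. Restriction identifies it with $\End_{GL_n}(V\ot\PP_d)$. By Lemma \ref{l:cov}(1), each $\Psi\in\mathcal H_d$ has the form $\no{\Phi^t}$, where $\Phi$ is a polynomial in $XY$ with invariant coefficients. Put $\Psi^+=\no{(\Phi XY)^t}\in\mathcal H_{d+1}$. Since $\Phi$ commutes with $XY$ over $\SSS$,
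\begin{equation}\label{e:plus}
(\Psi^+)_{ik}=\sum_{j,p}X_{jp}\Psi_{jk}Y_{pi}.
\end{equation}
Normal ordering gives
\begin{equation}\label{e:prime}
\Psi M=\Psi^++\Psi',\qquad\Psi'\in\mathcal H_d .
\end{equation}
As $\Psi^+$ annihilates $V\ot\PP_d$, the element $\Psi'$ acts there as $\Psi M$.

\begin{lemma}\label{l:lax}
For $\Psi\in\mathcal H_d$ we have $(\Psi^+)'=(\Psi')^++\ve\Psi^++\tr\Psi^+$.
\end{lemma}

\begin{proof}
In this proof $L$ stands for $XY$ over $\SSS$ when it occurs in a symbol. By \eqref{e:rel}, for $f\in\SSS$ we have $\no f\,L_{ij}=\no{fL_{ij}}+\no{\partial^{ij}f}$. Here $\partial^{ij}$ is a derivation with $\partial^{ij}X=0$ and
\[
\partial^{ij}L_{ak}=\delta_{ik}L_{aj}+\ve X_{ai}Y_{kj}.
\]
So $\Psi'=\no{(\Phi')^t}$, where $\Phi'_{ik}=\sum_j\partial^{ij}\Phi_{jk}$. By the Leibniz rule,
\[
(\Phi L)'_{ik}=(\Phi'L)_{ik}+\delta_{ik}\tr(\Phi L)+\ve(Y\Phi X)_{ki}.
\]
Finally $(Y\Phi X)^t=X\Phi^tY=\Phi L$, because $\Phi$ is a polynomial in $XY$.
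\end{proof}

Let $|\lambda|=d$, and let $s$ be addable to $\lambda$. Let $\Psi_\lambda^s\in\mathcal H_d$ act on $V\ot\PP_d$ as the projection onto the $c(s)$-eigenspace of $M$ in $V\ot\PP_\lambda$. Put $\nu=\lambda\cup s$, $r=d+1$ and $B_{\nu,s}=(\Psi_\lambda^s)^+$. Since $(\Psi_\lambda^s)'=c(s)\Psi_\lambda^s$, equation \eqref{e:prime} gives
\begin{equation}\label{e:B}
B_{\nu,s}=\Psi_\lambda^s\,(M-c(s)).
\end{equation}

\begin{lemma}\label{l:rec}
Let $|\nu|=r\geq1$ and $\ell(\tilde\nu)\leq n$, and let $t$ be addable to $\nu$. Then
\[
C_\nu=\frac1{2r}\sum_s\tr B_{\nu,s},\qquad
\Psi_\nu^t=p_\nu(t)\Big(C_\nu+\sum_s\frac{B_{\nu,s}}{c(t)-c(s)-\ve}\Big),
\]
where $s$ runs over the removable boxes of $\nu$.
\end{lemma}

\begin{proof}
All terms lie in $\mathcal H_r$, so it suffices to compare them on $V\ot\PP_r$.

Let $\lambda=\nu\setminus s$, and let $\Pi\subset V\ot\PP_\lambda$ be the image of $\Psi_\lambda^s$. The map $(e_j\ot f)\ot e_p\mapsto X_{jp}f$ from $\Pi\ot V$ to $\PP_r$ is equivariant. The only diagram of the form $\tilde\mu$ obtained by adding a box to the diagram of $\Pi$ is $\tilde\nu$. So the image of this map lies in $\PP_\nu$. By \eqref{e:plus}, every entry of $B_{\nu,s}$ maps $\PP_r$ into $\PP_\nu$. The same argument shows that $B_{\mu,s}=0$ if $\ell(\tilde\mu)>n$.

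It follows that $\tr B_{\nu,s}=b_sC_\nu$ for a scalar $b_s$. Since $V\ot\PP_r$ is multiplicity free, $B_{\nu,s}$ vanishes on $V\ot\PP_\mu$ for $\mu\neq\nu$, $|\mu|=r$. By Lemma \ref{l:lax},
\begin{equation}\label{e:res}
B_{\nu,s}=b_s\,(M-c(s)-\ve)^{-1}\quad\text{on }V\ot\PP_\nu .
\end{equation}
The inverse exists by interlacing.

The sum of all $\Psi_\lambda^s$ with $|\lambda|=r-1$ acts as the identity on $V\ot\PP_{r-1}$. So by \eqref{e:plus}, $\sum_sB_{\nu,s}=M$ on $V\ot\PP_\nu$. As $\tr M=2r$ on $\PP_r$, this proves the first formula. It also shows that
\[
x-\sum_s\frac{b_s}{x-c(s)-\ve}
\]
vanishes at every eigenvalue of $M$ on $V\ot\PP_\nu$. Let $k$ be the number of removable boxes of $\nu$. The difference between this function and $g_\nu(x)$ is a polynomial of degree less than $k$ divided by $\prod_s(x-c(s)-\ve)$. It has at least $k$ zeros, so the two functions are equal. Since $g_\nu(c(t))=0$, we get
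\[
\frac{g_\nu(x)}{x-c(t)}=1+\sum_s\frac{b_s}{(c(t)-c(s)-\ve)(x-c(s)-\ve)}.
\]
Multiplied by $p_\nu(t)$, the left side equals $1$ at $x=c(t)$ and $0$ at the other zeros of $g_\nu$. Substituting $x=M$ and using \eqref{e:res} proves the second formula.
\end{proof}

For a standard tableau $T$ define $n\times n$ matrices over $\U$ by
\[
M^{[1]}=M,\qquad M^{[a+1]}=\Big(\frac{\tr M^{[a]}}{2a}+\frac{M^{[a]}}{c_{a+1}-c_a-\ve}\Big)(M-c_{a+1}).
\]
We have $B_{(1),(1,1)}=M$. By \eqref{e:B}, Lemma \ref{l:rec} and induction, $B_{\nu,s}=\sum p_TM^{[r]}$, summed over the tableaux of shape $\nu$ with $t_r=s$. Therefore
\[
C_\nu=\frac1{2r}\sum_Tp_T\tr M^{[r]}.
\]
The partial trace over the first factor satisfies $\tr_1(P^{(1,2)}B_1)=B_2$ for any matrix $B$. Hence
\[
2^{r-1}(r-1)!\,\tr M^{[r]}=\tr\big(R_{r-1}\cdots R_1(M_1-c_1)\cdots(M_r-c_r)\big).
\]
Transposing in all tensor factors replaces $M$ by $L$ and reverses the order of the $R_a$. This gives \eqref{e:high}. \qed

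\subsection{Proof of Theorem \ref{t:class}}
Let $\mathcal F_\lambda$ be the space of polynomials in an $n\times n$ matrix $B$ spanned by the entries of $\E_TB_1\cdots B_r$. It is the space of matrix coefficients of the irreducible polynomial representation $V_\lambda$. The entries in (i) span the space of all $\no{f(XY)}$ with $f\in\mathcal F_\lambda$. Since $\tr L^2$ is central in $\U$, (i) implies (ii).

\smallskip
\emph{Proof that} (ii) \emph{implies} (iii). Let $f\in\mathcal F_\lambda$. Taking a linear combination of entries of \eqref{e:turn} with $H=1$, we find an element of $\U$ equal to $\no{f(XY)}+\no{\Delta f}$ up to terms of order at most $r-2$. Here
\[
\Delta f=\frac\ve2\sum_{i,j,k,l}X_{ij}Y_{kl}\,(\partial_{ik}\partial_{jl}f)(XY),\qquad\partial_{ik}=\partial/\partial B_{ik},
\]
is the contribution of the matchings with one pair. By (ii), the difference between this element and $\no{f(XY)}$ commutes with $\tr L^2$. So $\Delta f$ Poisson commutes with $\tr(XY)^2$. By \eqref{e:rel}, the Poisson bracket with $\tr(XY)^2$ is $4\mathcal D$, where $\mathcal D$ is the derivation with $\mathcal DX=XYX$ and $\mathcal DY=-YXY$. Thus $\mathcal D\Delta f=0$.

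Let $\Omega=(1)$ if $\ve=1$, and $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $\ve=-1$. Restrict to the block diagonal matrices
\[
X=\diag(x_1\Omega,x_2\Omega,\dots),\qquad Y=\diag(y_1\Omega^{-1},y_2\Omega^{-1},\dots),
\]
with a final zero entry if $N<n$. There is nothing to prove when there is only one block. Put $z_a=x_ay_a$. The derivation $\mathcal D$ is tangent to this subspace and restricts to $\sum_az_a(x_a\partial_{x_a}-y_a\partial_{y_a})$. The function $\Delta f$ restricts to $\sum_{a,b}x_ay_b\varphi_{ab}(z)$, where $\varphi_{12}$ is the value at $XY$ of
\[
\tfrac12\partial_{12}^2f\quad(\ve=1),\qquad(\partial_{13}\partial_{24}-\partial_{14}\partial_{23})f\quad(\ve=-1).
\]
Hence $\sum_{a\neq b}(z_a-z_b)x_ay_b\varphi_{ab}(z)=0$. The monomials $x_ay_b$ with $a\neq b$ are linearly independent over $\C[z]$, so $\varphi_{12}=0$.

Now set all $z_a=1$. Restricted to the upper left $N\times N$ block, $\mathcal F_\lambda$ is the space of matrix coefficients of the $GL_N$-module $V_\lambda$. All products of the matrix units involved in $\varphi_{12}$ vanish. So at the identity the $\partial_{ij}$ may be replaced by the generators $E_{ij}$ of $\mathfrak{gl}(N)$. On $V_\lambda$ we obtain
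\[
E_{12}^2=0\quad(\ve=1),\qquad E_{13}E_{24}-E_{14}E_{23}=0\quad(\ve=-1).
\]

In the first case take an extremal vector $v$ whose weight begins with $(\lambda_n,\lambda_1)$. Then $E_{12}^{\lambda_1-\lambda_n}v\neq0$, so $\lambda_1-\lambda_n\leq1$.

In the second case take an extremal vector $v$ whose weight begins with $(\mu_1,\mu_2,\mu_3,\mu_4)=(\lambda_N,\lambda_{N-1},\lambda_2,\lambda_1)$. It is annihilated by $E_{ij}$ for $1\leq j<i\leq4$. Therefore
\begin{align*}
E_{31}E_{42}E_{13}E_{24}v&=(\mu_3-\mu_1)(\mu_4-\mu_2)v,\\
E_{31}E_{42}E_{14}E_{23}v&=-E_{31}E_{12}E_{23}v=-(\mu_3-\mu_2)v .
\end{align*}
So $(\lambda_2-\lambda_N)(\lambda_1-\lambda_{N-1})+(\lambda_2-\lambda_{N-1})=0$. Both summands are nonnegative, and (iii) follows.

\smallskip
\emph{Proof that} (iii) \emph{implies} (i). Under conjugation, $\mathcal F_\lambda\cong V_\lambda\ot V_\lambda^*$. If $N=n$, condition (iii) says that $V_\lambda$ is a module $U$ from Lemma \ref{l:cov}(2), or its dual, tensored with a power of the determinant. So (i) follows from that lemma.

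It remains to treat $\ve=-1$ and $n=2m+1$. Let $\SSS_0$ be the space of $f\in\SSS$ with $\no f\in\U$. Let $q_i$ be $(-1)^i$ times the Pfaffian of $X$ with row and column $i$ deleted, and define $q'_j$ from $Y$ in the same way. The $q_iq'_j$ span a quotient of $V\ot V^*$, so they lie in $\U$ by Lemma \ref{l:cov}(2). The span of the $q_i$ is stable under commutators with the entries of $L$. Hence
\[
q_i\,\U\,q'_j\subset\sum_k\U\,q_kq'_j\subset\U,\qquad\text{that is,}\qquad q_iq'_j\,\SSS_0\subset\SSS_0 .
\]

Since $\adj X=qq^t$ and $\adj Y=q'q'^t$, the entries of $\adj(XY)$ are $q'_iq_j\sum_kq_kq'_k$. Multiplication by them preserves $\SSS_0$. Also $\mathcal F_{\lambda+(1^{n-1})}\subset\mathcal F_{(1^{n-1})}\mathcal F_\lambda$. So it suffices to treat $\lambda=(k)$ and $\lambda=(k^{n-2})$. The first case is covered by Lemma \ref{l:cov}(2).

In the second case $\mathcal F_\lambda$ is spanned by $k$-th powers of matrix coefficients $\langle\phi,\bigwedge^{n-2}(B)e\rangle$. Use the volume form to regard $\phi\in\bigwedge^{n-2}V^*$ as an element of $\bigwedge^2V$, and regard $q$ as a covector. Put $\omega_X=\sum_{i<j}X_{ij}e_i\wedge e_j$. We claim that, for a constant $\gamma$,
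\begin{equation}\label{e:odd}
\textstyle\bigwedge^{n-2}(X)\phi=\gamma\,(\iota_q\phi)\wedge\omega_X^{m-1}.
\end{equation}
Both sides are $SL_n$-equivariant and polynomial in $X$. So it suffices to check \eqref{e:odd} at $X=\diag(\Omega,\dots,\Omega,0)$, whose orbit is dense. There both sides vanish on $\bigwedge^2\C^{n-1}$. They restrict to nonzero maps between the irreducible $Sp_{n-1}$-modules $e_n\wedge\C^{n-1}$ and $\bigwedge^{n-2}\C^{n-1}$. Schur's lemma proves the claim.

Apply \eqref{e:odd} to $X$ and to $Y$. We get $\langle\phi,\bigwedge^{n-2}(XY)e\rangle=\Theta(w,w')$, where
\[
\Theta(w,w')=\langle w\wedge\omega_X^{m-1},\,w'\wedge\omega_Y^{m-1}\rangle,
\]
the vector $w$ is linear in $q$, and the covector $w'$ is linear in $q'$. As a polynomial in the coordinates of $w$ and $w'$, the power $\Theta(w,w')^k$ has coefficients spanning a quotient of $S^kV\ot S^kV^*$. They lie in $\SSS_0$ by Lemma \ref{l:cov}(2). Substituting $w$ and $w'$ multiplies these coefficients by products of $k$ factors $q_iq'_j$. So the result lies in $\SSS_0$. \qed

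\begin{remark}
Put $C(u)=\det(L+\diag(u+n-1,\dots,u))$. Since $\det(X)L=(L-2)\det(X)$, Theorem \ref{t:turn} gives, for $\ve=1$,
\[
\det(X)^kA_jX_1\cdots X_jY_1\cdots Y_j\det(Y)^k=A_j\prod_{a=1}^j(L_a+j-a-2k)\prod_{i=0}^{k-1}C(-2i).
\]
This is a product formula for every symmetric case in (iii). For $\ve=-1$ and $n$ even, Theorems \ref{t:turn} and \ref{t:huks} give the same formula with $S_j$, $L_a-j+a-2k$ and $C(-2i-1)$. For the other antisymmetric cases in (iii), our proof produces the elements of $\U$ recursively, and we do not give a closed form. We also do not know whether the sum in \eqref{e:high} can be replaced by a term for a single tableau, as in Okounkov's identity.
\end{remark}

\end{document}
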